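\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mod}{\operatorname{Mod}}

\begin{document}

\title[The optimal exponent for powers of Dehn twists]{The Optimal Exponent for Powers of Dehn Twists to Generate Right-Angled Artin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that any two curves of a collection on a surface intersect at most $N$ times. For $N\ge5$, we prove that the $n$-th powers of their Dehn twists generate the expected right-angled Artin group for all $n\ge N+1$. This bound is optimal. The earlier bounds were $N^2+N+3$, due to Seo, and $N+15$, due to Runnels. For $N\le4$ we find the optimal exponent up to an error of one. For $N\ge6$ and genus at least two, we also construct a collection whose $N$-th powers generate a group that is not isomorphic to any right-angled Artin group.
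\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Main Theorem}

Let $\Sigma$ be an oriented surface of genus $n_g$ with $n_p$ punctures, where $3n_g+n_p>3$, and let $\Mod(\Sigma)$ be its mapping class group. A \emph{curve} is an isotopy class of essential simple closed curves. Two curves $a,b$ \emph{cross} if their geometric intersection number $i(a,b)$ is positive. A \emph{multicurve} is a set of curves no two of which cross. The Dehn twist along $c$ is denoted by $T_c$.

For a set $\cF$ of curves, let $\Gamma$ be the graph on $\cF$ in which two distinct curves are adjacent when they do not cross. Its right-angled Artin group is
$$A(\Gamma)=\langle\,\cF\mid [a,b]=1\text{ if } i(a,b)=0\,\rangle .$$
Every choice of integers $m_c$ defines a homomorphism
$$\varphi:A(\Gamma)\to\Mod(\Sigma),\qquad c\mapsto T_c^{m_c}.$$
We ask how large the exponents must be for $\varphi$ to be injective.

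\begin{theorem}[Main theorem]\label{thm:main}
Let $\cF$ be a set of curves on $\Sigma$, and let $m$ be an integer. Assume one of the following.
\begin{itemize}
\item[(A)] $m\ge6$, and $i(a,d)<m$ for all $a,d\in\cF$.
\item[(B)] $m\ge4$, and $i(a,d)\le(m-3)\,i(a,b)\,i(b,d)$ for all $a,b,d\in\cF$ such that $b$ crosses both $a$ and $d$.
\end{itemize}
If $|m_c|\ge m$ for all $c\in\cF$, then $\varphi$ is injective.
\end{theorem}

For $N\ge1$, let $\mu(N)$ be the least $m$ with the following property: on every surface, $\varphi$ is injective whenever all intersection numbers in $\cF$ are at most $N$ and all $|m_c|\ge m$.

\begin{corollary}\label{cor:mu}
We have $\mu(N)=N+1$ for every $N\ge5$. Moreover, $\mu(1)\in\{3,4\}$, $\mu(2)\in\{4,5\}$ and $\mu(3),\mu(4)\in\{5,6\}$.
\end{corollary}

\begin{proof}
Case (A) gives $\mu(N)\le\max\{N+1,6\}$, and case (B) gives $\mu(N)\le N+3$. The lower bounds are in Proposition \ref{prop:lower}.
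\end{proof}

In particular, the formula $N+1$ is false for $N\le3$. We do not decide between the two possible values of $\mu(N)$ when $N\le4$.

\begin{corollary}\label{cor:four}
If all nonzero intersection numbers in $\cF$ are equal, then $\varphi$ is injective whenever all $|m_c|\ge4$.
\end{corollary}

\begin{proof}
Condition (B) holds with $m=4$.
\end{proof}

When $\varphi$ is not injective, its image may still be some other right-angled Artin group. Allowing this does not lower the bound.

\begin{theorem}\label{thm:not}
Let $n_g\ge2$ and $N\ge6$. There is a set $\cF$ of $3N+1$ curves on $\Sigma$, with all intersection numbers at most $N$, such that $\langle T_c^N\mid c\in\cF\rangle$ is not isomorphic to any right-angled Artin group.
\end{theorem}

Thus in genus at least two there is no threshold, depending only on $\Sigma$, beyond which powers of Dehn twists always generate a right-angled Artin group. Koberda's question on uniform exponents \cite[Question 1.16]{Ko} asks for the weaker property of being enveloped by such a group, which we do not address.

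Koberda \cite{Ko} proved that $\varphi$ is injective for finite $\cF$ and sufficiently large exponents. Seo \cite{Se} made this effective and obtained $\mu(N)\le N^2+N+3$ for $N\ge2$. The hypothesis of his main theorem implies (B), and he proved Corollary \ref{cor:four} with $6$ or $7$ in place of $4$. Runnels \cite{Ru} used subsurface projections to get a linear bound, which is $N+15$ in Corollary 4.3 of the arXiv version. For pairwise crossing curves, Hamidi-Tehrani \cite[Theorem 3.3]{HT} gave a criterion like (B), with $m/6$ in place of $m-3$. Exponents $2$ or $3$ suffice for the special configurations studied by Crisp--Paris \cite{CP}, Funar \cite{Fu} and L\"onne \cite{Lo}. See also Baik--Kim \cite{BK} for an approach through the curve graph.

\subsection{Hyperbolic Structure}

We give $\Sigma$ a complete hyperbolic metric of finite area and represent curves by geodesics. A \emph{lift} of a curve is a component of its preimage in $\mathbb H^2$, and a lift of a multicurve is a lift of one of its curves. Capital letters denote lifts of the corresponding lower-case curves. Distinct lifts have no common endpoint, and lifts of one multicurve never cross. The number of $\pi_1(\Sigma)$-orbits of crossing pairs $(U,V)$ is $i(u,v)$.

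We use three standard facts \cite[Propositions 3.2 and 3.4, Lemma 3.17]{FM}. First, twists along distinct curves of a multicurve freely generate an abelian group. The other two are
\begin{align}
i(T_b^kd,d)&=|k|\,i(b,d)^2,\label{eq:fm1}\\
|k|\,i(b,d)\,i(b,e)&\le i(T_b^kd,e)+i(d,e).\label{eq:fm2}
\end{align}

\subsection{The Proof of Theorem \ref{thm:main}}

Fix $\cF$ and $m$. A \emph{layer} is a nonempty multicurve $\cB\subseteq\cF$ together with a sign $\epsilon_b=\pm1$ and an integer $n_b\ge m$ for each $b\in\cB$. We put $T_\cB=\prod_{b\in\cB}T_b^{\epsilon_bn_b}$.

\begin{theorem}\label{thm:chain}
Assume (A) or (B). Let $\cB_1,\dots,\cB_{n+1}$ be layers, let $x_0\in\cF$, and put $x_j=T_{\cB_j}x_{j-1}$. Suppose that
\begin{itemize}
\item[(i)] $x_0$ crosses a curve of $\cB_1$;
\item[(ii)] for $1\le j\le n$, every curve of $\cB_j$ that crosses $x_{j-1}$ also crosses a curve of $\cB_{j+1}$.
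\end{itemize}
Then $x_n$ crosses a curve of $\cB_{n+1}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $1\ne w\in A(\Gamma)$ as a product of powers of generators, with as few factors as possible. Consider subsequences of factors, read from right to left, in which consecutive curves cross. The \emph{depth} of a factor is the greatest length of such a subsequence starting at it. Factors of equal depth commute, and by minimality they belong to distinct curves. Sorting the factors by depth uses only commutation relations. It gives $\varphi(w)=T_{\cB_n}\cdots T_{\cB_1}$, where the $\cB_j$ are layers and every curve of $\cB_j$ crosses a curve of $\cB_{j+1}$ for $j<n$.

If $n=1$, then $\varphi(w)\neq1$. Otherwise choose $x_0\in\cF$ crossing a curve of $\cB_1$, and let $\cB_{n+1}=\{x_0\}$, with any sign and exponent $m$. Suppose that $\varphi(w)=1$. Then $x_n=x_0$. A curve of $\cB_n$ that crosses $x_{n-1}$ also crosses $x_n$, so (ii) holds for $j=n$ too. By Theorem \ref{thm:chain}, $x_0$ crosses itself, which is absurd.
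\end{proof}

\subsection{Guide to Readers}

As in \cite{Ko,Se}, we track how far a lift of $x_j$ runs along a lift of a twisting curve. The idea of controlling it by three consecutive lifts is Seo's, and our layers are a variant of the central form used in these papers.

Section \ref{sec:windows} sets up a signed count of twisting that is exact under multitwists. It refines the annular projections of Masur--Minsky \cite{MM}, and Lemma \ref{lem:corner} is a one-sided form of Behrstock's inequality \cite{Be}. Section \ref{sec:twists} computes the effect of a layer. Section \ref{sec:proof} proves Theorem \ref{thm:chain}. The main point is that a layer can cancel almost all of the twisting, but Proposition \ref{prop:product} then forces the next layer to restore it. Section \ref{sec:sharp} contains the examples.

\section{Windows of Lifts}\label{sec:windows}

Let $\cB$ be a layer and $B$ a lift of $b\in\cB$. We give $B$ the sign of $b$. The endpoints of $B$ divide $\partial\mathbb H^2$ into two open arcs, the \emph{sides} of $B$, which we number $1$ and $2$ arbitrarily. Both sides are ordered clockwise if $\epsilon_b=1$, and counterclockwise if $\epsilon_b=-1$.

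A generator of the stabilizer of $B$ moves one side forward and the other backward. On each side we write $y\mapsto y+1$ for the generator that moves it forward. A lift $U$ crossing $B$ has ends $U^1,U^2$ on the two sides, and its \emph{translates along $B$} have ends $(U^1+k,\,U^2-k)$, $k\in\Z$. For lifts $U,V$ crossing $B$, write $U\succ_BV$ if $U^s>V^s$ for $s=1,2$. Then $U$ crosses $V$ if and only if $U\succ_BV$ or $V\succ_BU$.

A \emph{wall} of $B$ is a lift $B'\ne B$ of $\cB$ that is not separated from $B$ by any lift of $\cB$. Its \emph{window} is the closed arc that it cuts off, away from $B$. The windows on one side are disjoint, so they are linearly ordered, and $W<W+1$. If $U$ crosses $B$, then it crosses exactly one wall on each side, and we write $[U^s]$ for the window containing $U^s$. Write $U\gg_BV$ if $[U^s]>[V^s]$ for $s=1,2$.

\begin{definition}
For lifts $U,V$ crossing $B$, let $t_B(U,V)$ be the number of translates $V'$ of $V$ along $B$ with $U\succ_BV'$, and let
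$$r_B(U,V)=1+\sum_{s=1,2}\max\{k\in\Z\mid [V^s]+k<[U^s]\}.$$
Side $s$ is a \emph{tie} if $[U^s]=[V^s]+k$ for some $k\in\Z$.
\end{definition}

When $r_B(U,V)$ is positive, it counts the translates $V'$ with $U\gg_BV'$. Hence $t_B\ge r_B$. In both counts the translates are consecutive. On a given side, the maxima for $(U,V)$ and $(V,U)$ add up to $-2$ if the side is a tie, and to $-1$ otherwise. So if $\ell\in\{0,1,2\}$ is the number of ties, then
\begin{equation}\label{eq:ties}
r_B(U,V)+r_B(V,U)=-\ell .
\end{equation}

\begin{definition}
Let $d$ and $a$ be curves. A \emph{triple} of $(d,\cB,a)$ is $(D,B,A)$, where $B$ is a lift of $\cB$ crossed by lifts $D,A$ of $d,a$. Triples are taken up to deck transformations and up to translating $D$ or $A$ along $B$. The \emph{sign} of the triple is that of $B$, its \emph{ties} are those of $A$ and $D$ at $B$, and its \emph{load} is $\max\{0,r_B(A,D)\}$.
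\end{definition}

There are $i(d,b)\,i(b,a)$ triples on each $b\in\cB$.

\begin{lemma}\label{lem:budget}
If $A\gg_BD$ and $A\gg_BD'$ for distinct translates $D,D'$ along $B$, then the pairs $(A,D)$ and $(A,D')$ lie in different orbits. The loads of the triples of $(d,\cB,a)$ add up to at most $i(a,d)$.
\end{lemma}

\begin{proof}
If $A\gg_BD$, then $B$ is the only lift of $\cB$ crossing both $A$ and $D$, since another one would put an end of each in the same window. So the pair $(A,D)$ determines $B$. A deck transformation taking $(A,D)$ to $(A,D')$ therefore preserves both $A$ and $B$, and is trivial. Thus a triple of load $p$ gives $p$ orbits of crossing pairs, and different triples give different orbits.
\end{proof}

\begin{definition}
Let $X$ and $D$ be lifts crossing $B$. We say that $X$ has \emph{defect at most $\delta$} at $(D,B)$ if
$$[X^s]\ge[D^s]-e_s\qquad(s=1,2)$$
for some integers $e_1,e_2\ge0$ with $e_1+e_2\le\delta$. A curve $x$ has defect at most $\delta$ at $(D,B)$ if one of its lifts does. We say that $x$ \emph{leads $d$ along $\cB$} if $d$ crosses a curve of $\cB$ and $x$ has defect $0$ at every crossing pair $(D,B)$ of lifts of $d$ and $\cB$.
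\end{definition}

If $X$ has defect at most $\delta$ at $(D,B)$, then for every $A$ crossing $B$,
\begin{equation}\label{eq:defect}
r_B(X,A)\ge r_B(D,A)-\delta .
\end{equation}

For the rest of this section, $\cA$ is a second layer and $A$ is a lift of $a\in\cA$ crossing $B$. Orders and windows at $A$ are those given by $\cA$.

\begin{lemma}\label{lem:corner}
Let $X$ be a lift crossing $B$ and $A$. The following hold at $A$.
\begin{enumerate}
\item If $X\succ_BA$ and the signs of $A,B$ are opposite, then $X\succ_AB$.
\item If $X\gg_BA$ and the signs are equal, then $X^s>B^s-1$ on both sides.
\item If a lift $A'\ne A$ of $\cA$ crosses $X$ and $B$, then $[X^s]=[B^s]$ on the side of $A$ containing $A'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X\succ_BA$, then in the direction given by the sign of $B$ the six endpoints occur in the cyclic order $A,X,B,A,X,B$. This proves (1).

For (2), fix a side of $B$, and let $e$ be the endpoint of $B$ at its forward end. Let $h$ be the generator of the stabilizer of $A$ for which $hB$ lies on this side. The arc cut off by $hB$ lies in the window of $A$, and the end of $X$ lies in a later window. Going forward from the end of $A$, we therefore meet $he$, the end of $X$, and $e$, in this order. At $A$ we have $he=e-1$.

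For (3), both ends lie in the arc cut off by $A'$, which is contained in one window.
\end{proof}

\begin{corollary}\label{cor:lead}
Let $X$ be a lift of $x$ crossing $B$. If $t_B(X,A)\ge3$, or if $t_B(X,A)\ge2$ and the signs of $A,B$ are opposite, then $x$ leads $b$ along $\cA$.
\end{corollary}

\begin{proof}
Let $A'$ be a lift of $\cA$ crossing $B$. We may translate it along $B$. If it can be placed strictly between two translates of $A$ crossed by $X$, then $X$ crosses it and has defect $0$ at $(B,A')$ by Lemma \ref{lem:corner}(3). The only other possibility is that $t_B(X,A)=2$ and $A'$ is a translate of $A$. Then Lemma \ref{lem:corner}(1) applies.
\end{proof}

\begin{corollary}\label{cor:defects}
Let $A_1,\dots,A_q$ be the translates of $A$ along $B$ with $X\gg_BA_j$. If the signs of $A,B$ are opposite, then $X$ has defect $0$ at each $(B,A_j)$. If they are equal, then these defects add up to at most $2$, and each is at most $1$ when $q\ge2$.
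\end{corollary}

\begin{proof}
The first claim is Lemma \ref{lem:corner}(1). For the second, each side of each $A_j$ contributes at most $1$ by (2). By (3), only the two outermost sides can contribute.
\end{proof}

\begin{proposition}\label{prop:product}
Let $(D,B,A)$ be a triple of $(d,\cB,a)$ of load $p$, and let $(B,A,Z)$ be a triple of $(b,\cA,z)$ of load $q$. Then $i(d,z)\ge pq-2$. If the signs of $A,B$ are opposite, then $i(d,z)\ge pq$.
\end{proposition}

\begin{proof}
Assume that $p,q\ge1$. There are $q$ translates $B_j=h_jB$ along $A$ with $Z\gg_AB_j$. Put $D_j=h_jD$, so that $r_{B_j}(A,D_j)=p$. Let $\delta_j$ be the defect of $Z$ at $(A,B_j)$. By Corollary \ref{cor:defects}, with the two layers exchanged, $\sum\delta_j\le2$, and $\sum\delta_j=0$ for opposite signs. By \eqref{eq:defect}, the triple $(D_j,B_j,Z)$ of $(d,\cB,z)$ has load at least $p-\delta_j$. By the first part of Lemma \ref{lem:budget}, the pairs $(Z,B_j)$ lie in different orbits, so these $q$ triples are distinct. The second part of that lemma finishes the proof.
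\end{proof}

\section{Lifts of Multitwists}\label{sec:twists}

Our results do not depend on the handedness of Dehn twists. We choose it so that positive twists move windows clockwise in the next lemma.

\begin{lemma}\label{lem:shift}
Let $T=\prod_{c\in\cB}T_c^{\epsilon_ck_c}$ with $k_c\in\Z$. If $U$ is a lift of $u$ crossing a lift $B$ of $b\in\cB$, then $Tu$ has a lift crossing $B$ with windows $[U^1]+k_b$ and $[U^2]$.
\end{lemma}

\begin{proof}
Represent $T$ by a homeomorphism supported in disjoint collars of $\cB$. The lifted collar of $B$ is adjacent to two components of the complement of the lifted collars. Take the lift of $T$ that is the identity on the component on side $2$. On the component on side $1$, it agrees with the deck transformation that shifts side $1$ by $k_b$. Its boundary extension therefore preserves each window on side $2$ and sends each window $W$ on side $1$ to $W+k_b$. Apply it to the ends of $U$.
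\end{proof}

Let $x$ be a curve and $x'=T_\cB x$. For a triple $\theta=(D,B,A)$ of $(d,\cB,a)$, let $r(\theta)$ and $t(\theta)$ be the maxima of $r_B(X,A)$ and $t_B(X,A)$ over the lifts $X$ of $x'$ crossing $B$. Thus $t(\theta)\ge r(\theta)$.

\begin{proposition}\label{prop:twist}
Suppose that $x$ has defect at most $\delta$ at $(D,B)$, and that $\theta=(D,B,A)$ has load $p$ and $\ell$ ties.
\begin{enumerate}
\item We have $r(\theta)\ge n_b+r_B(D,A)-\delta\ge n_b-p-\ell-\delta$.
\item If all triples $\theta'$ of $(d,\cB,a)$ have the same sign and satisfy $r(\theta')\ge1$, then $t(\theta)\ge n_b-p-\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:shift}, $x'$ has a lift $X$ with $[X^s]\ge W_s$, where $W_1=[D^1]+n_b-e_1$, $W_2=[D^2]-e_2$ and $e_1+e_2\le\delta$. Together with \eqref{eq:ties}, this gives (1).

For (2), let $k_s=\max\{k\mid[A^s]+k\le W_s\}$. Since $[A^s]+k\le[D^s]$ exactly when $[D^s]-k<[A^s]$ fails, we have
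$$1+k_1+k_2=n_b-e_1-e_2-r_B(A,D)\ge n_b-\delta-p .$$
So it suffices to prove that $X^s>A^s+k_s$ for $s=1,2$.

This is clear unless $[X^s]=W_s=[A^s]+k_s$. In that case let $B'$ be the wall of $W_s$. It is crossed by $X$, by a translate $D_1$ of $D$, and by the translate $A_1$ of $A$ with end $A^s+k_s$. Apply the hypothesis to the triple $(D_1,B',A_1)$. It gives a lift $Y$ of $x'$ with $Y\gg_{B'}A_1$.

On the side of $B'$ containing $B$, both $X$ and $A_1$ cross the wall $B$. So the end of $Y$ comes after that of $X$ on this side. As $X$ and $Y$ do not cross, the ends on the other side occur in the order $A_1<Y<X$. Since $B'$ has the sign of $B$, this order agrees with the order on side $s$ of $B$. Hence $X^s>A^s+k_s$.
\end{proof}

The next two lemmas treat three curves in a one-holed torus.

\begin{lemma}\label{lem:torus}
Suppose that $(d,\cB,a)$ has exactly one triple $(D,B,A)$, and that it has a tie. Then $b$ is the only curve of $\cB$ crossing $a$ or $d$. Moreover, $a=T_b^{\epsilon_bk}d$, where $k=r_B(A,D)+1$ and $|k|=i(a,d)$.
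\end{lemma}

\begin{proof}
We may assume that $A$ and $D$ cross the same wall $B'$ on side $2$. Then $(D,B',A)$ is a triple, so $B'$ is a lift of $b$. Since $i(d,b)=i(a,b)=1$, we have $B'=\gamma_DB=\gamma_AB$ for generators $\gamma_D,\gamma_A$ of the stabilizers of $D,A$. So $a$ and $d$ cross no other curve of $\cB$.

Their walls on side $1$ are $\gamma_D^{-1}B$ and $\gamma_A^{-1}B$, and $\gamma_A^{-1}\gamma_D$ stabilizes $B$. Hence $[A^1]=[D^1]+k$ for some $k$, and $r_B(A,D)=k-1$. By Lemma \ref{lem:shift}, $T_b^{\epsilon_bk}d$ has a lift with the same two walls as $A$. This curve also meets $b$ once, so a generator of the stabilizer of this lift takes $\gamma_A^{-1}B$ to $B$ and $B$ to $B'$. Only $\gamma_A$ does so, and therefore the lift is $A$. Finally, $|k|=i(a,d)$ by \eqref{eq:fm1}.
\end{proof}

\begin{definition}
A curve $x$ \emph{clears $d$ at $b\in\cB$} if there are crossing lifts $D,B$ and a lift $X$ of $x$ such that either $X\succ_BD$, or $X$ crosses four consecutive translates of $B$ along $D$.
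\end{definition}

This property is preserved when $T_\cB$ is applied to both $x$ and $d$.

\begin{lemma}\label{lem:clear}
Suppose that $b$ is the only curve of $\cB$ crossing $a$, that $i(a,b)=1$, and that $x'$ clears $d'=T_b^{\epsilon_b}a$ at $b$. Let $A,B$ be crossing lifts. Then $t_B(X,A)\ge2$ for some lift $X$ of $x'$. If $a$ belongs to a layer $\cA$ in which it has the sign of $b$, then $X$ has defect at most $1$ at $(B,A)$.
\end{lemma}

\begin{proof}
Let $g$ be the generator of the stabilizer of $B$ that moves side $1$ forward, and put $A_0=g^{-1}A$. Let $h$ be the generator of the stabilizer of $A$ for which $hB$ is a wall on side $1$. By Lemma \ref{lem:shift}, $d'$ has a lift $D$ with
$$[D^1]=[A^1]=[A_0^1]+1,\qquad [D^2]=[A_0^2]=[A^2]+1 .$$
Its walls are $hB$ and $g^{-1}h^{-1}B$, so its stabilizer is generated by $\gamma=hg$.

\smallskip\noindent\emph{Claim. Every lift $Y$ of a curve with defect $0$ at $(D,B)$ satisfies $Y\succ_BA$ and $Y\succ_BA_0$.}

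We must show that $Y^1>A^1$ and $Y^2>A_0^2$. By symmetry it is enough to prove the first. Since $[Y^2]>[A^2]$, we have $Y\ne A$, so suppose that $Y^1<A^1$. Then $Y$ crosses $hB$. On the side of $hB$ containing $B$, the lifts $Y$ and $A$ have the same window, while $hY$ has a later window than $hA=A$. As $Y$ and $hY$ do not cross, $hY^1<Y^1$. But $h$ moves $Y^1$ toward its attracting fixed point $A^1$, so $hY^1>Y^1$. This contradiction proves the claim.
\smallskip

Since $i(d',b)=1$, we can choose a lift $X$ of $x'$ that either satisfies $X\succ_BD$ or crosses $\gamma^{-1}B,B,\gamma B,\gamma^2B$. In both cases it has defect $0$ at $(D,B)$, so $t_B(X,A)\ge2$.

Now assume that the signs are equal, and take windows at $A$. On the side of $A$ containing $A_0$, the windows of $X$ and $B$ agree by Lemma \ref{lem:corner}(3). The other side contains $X^1$, $D^1$ and an endpoint $e$ of $B$. The lift $\gamma A=hgA$ separates $A$ from $he=e-1$. By the claim, $D$ crosses $A$, so it also crosses $\gamma A$. Hence $[D^1]=[e]-1$.

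If $X\succ_BD$, then $X^1>D^1$. Otherwise $\gamma^{-1}X$ also has defect $0$ at $(D,B)$, so it crosses $A$ by the claim, and $X$ crosses $\gamma A$. In both cases $[X^1]\ge[e]-1$.
\end{proof}

\section{The Proof of Theorem \ref{thm:chain}}\label{sec:proof}

Suppose that $x$ leads a curve $d\in\cF$ along $\cB$. Put $x'=T_\cB x$, and let $\cA$ be another layer. We call $a\in\cA$ \emph{linked} if $(d,\cB,a)$ has a triple, that is, if some curve of $\cB$ crosses both $d$ and $a$. Such a triple is \emph{opposite} if its sign differs from that of $a$. By Proposition \ref{prop:twist}(1), a triple $\theta$ of load $p$ satisfies
\begin{equation}\label{eq:basic}
r(\theta)\ge m-p-2 .
\end{equation}

\subsection{Case (A)}

Call $b\in\cF$ \emph{thin} if $i(b,e)\le2$ for all $e\in\cF$.

\begin{definition}
A curve $x$ is \emph{ready} for $\cB$ if there are crossing curves $d\in\cF$ and $b_0\in\cB$ such that $x$ leads $d$ along $\cB$ and, in case $b_0$ is thin, $x$ clears $d$ at $b_0$.
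\end{definition}

By Corollary \ref{cor:lead} and Lemma \ref{lem:corner}(1), the curve $x'$ is ready for $\cA$ as soon as some $a\in\cA$ has a triple $\theta$ such that
\begin{equation}\label{eq:ready}
\begin{gathered}
t(\theta)\ge4,\quad\text{or}\quad t(\theta)\ge3\text{ and $a$ is not thin},\\
\text{or}\quad t(\theta)\ge2\text{ and $\theta$ is opposite}.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:one}
Assume (A). Suppose that $x$ is ready for $\cB$ by means of $d$ and $b_0$, and that $x'$ is not ready for $\cA$. Then every linked $a\in\cA$ has a triple $\theta=(D,B,A)$, of load $p$, of one of the following types.
\begin{itemize}
\item[(I)] $\theta$ is opposite, $2p\ge m$, and $x'$ has defect $0$ at $(B,A)$.
\item[(II)] $\theta$ is the only triple of $(d,\cB,a)$ and is not opposite. For some $\delta\in\{1,2\}$, we have $p\ge m-3+\delta$, and $x'$ has defect at most $\delta$ at $(B,A)$.
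\end{itemize}
In particular, $x'$ crosses $a$.
\end{proposition}

\begin{proof}
No triple satisfies \eqref{eq:ready}, and the loads add up to at most $i(a,d)\le m-1$.

If $a$ were thin, all loads would be at most $2$, so all triples would have $r(\theta)\ge2$. Then none is opposite, and Proposition \ref{prop:twist}(2) gives $t(\theta)\ge m-2\ge4$, a contradiction. So $a$ is not thin, and $t(\theta)\le2$ for every triple.

\smallskip\noindent\emph{At least two triples.}
By \eqref{eq:basic}, each load is at least $m-4$. Hence each load is at most $3$, and all triples have $r(\theta)\ge1$. If they all had the same sign, Proposition \ref{prop:twist}(2) would give $t(\theta)\ge m-3\ge3$. So some $\theta$ is opposite. It has $r(\theta)=1$, whence $p\ge m-3\ge m/2$. By Corollary \ref{cor:defects}, it is of type (I).

\smallskip\noindent\emph{One triple, without ties.}
Here $r(\theta)\ge m-p\ge1$, so $p\in\{m-2,m-1\}$. We apply Corollary \ref{cor:defects}. If $\theta$ is opposite, it is of type (I). Otherwise it is of type (II), with $\delta=2$ if $p=m-1$ and $\delta=1$ if $p=m-2$.

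\smallskip\noindent\emph{One triple, with a tie.}
By Lemma \ref{lem:torus}, $b=b_0$ and $a=T_b^{\epsilon_bk}d$, where $|k|\le m-1$ and $p=\max\{0,k-1\}$. If $n_b-p\ge3$, the two parts of Proposition \ref{prop:twist} give $r(\theta)\ge1$ and then $t(\theta)\ge3$. Therefore $n_b=m$, $p=m-2$ and $k=m-1$. For $e\in\cF$, inequality \eqref{eq:fm2} now gives
$$(m-1)\,i(b,e)\le i(a,e)+i(d,e)\le2(m-1).$$
Thus $b$ is thin, and $x$ clears $d$ at $b$. It follows that $x'$ clears $T_\cB d=T_b^{\epsilon_b}a$ at $b$. By Lemma \ref{lem:clear}, $t(\theta)\ge2$. So $\theta$ is not opposite, and the same lemma shows that it is of type (II) with $\delta=1$.
\end{proof}

\begin{proposition}\label{prop:two}
In the situation of Proposition \ref{prop:one}, suppose that some curve of $\cA$ is linked. Then there is a linked $a\in\cA$ such that $T_\cA x'$ is ready for every layer $\cZ$ containing a curve $z$ that crosses $a$.
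\end{proposition}

\begin{proof}
We shall find $b\in\cB$ and a triple $\eta$ of $(b,\cA,z)$ with $t(\eta)\ge3$, and with $t(\eta)\ge4$ if $z$ is thin. Here $r(\eta)$ and $t(\eta)$ refer to the curve $T_\cA x'$. This is enough, by \eqref{eq:ready} applied to the layers $\cA$ and $\cZ$.

Suppose first that some linked $a$ has a triple $(D,B,A)$ of type (I). Take a lift $Z$ crossing $A$, and let $q$ be the load of $\eta=(B,A,Z)$. By Proposition \ref{prop:product},
$$pq\le i(d,z)<m\le2p .$$
So $q\le1$. If $z$ is thin, then $q=0$, because $p\ge3$. Proposition \ref{prop:twist}(1) gives $t(\eta)\ge m-q-2$, as required.

Otherwise every linked curve has a triple of type (II). Take any linked $a$, and let $b$ be the curve of $\cB$ crossing $d$ and $a$. Let $\eta=(B,A',Z)$ be any triple of $(b,\cA,z)$, of load $q$. The curve $a'$ crosses $b$, so it is linked and its only triple lies on $b$. Hence $a'$ has the sign of $b$. Let $p$ and $\delta$ be the numbers attached to $a'$ in (II). Since $i(a',b)=1$, the curve $x'$ has defect at most $\delta$ at $(B,A')$.

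By Proposition \ref{prop:product}, $pq\le i(d,z)+2\le m+1$. As $2p\ge2m-4>m+1$, we get $q\le1$, and so $r(\eta)\ge m-1-2-2\ge1$. Thus all triples of $(b,\cA,z)$ have the same sign and satisfy $r(\eta)\ge1$. Proposition \ref{prop:twist}(2) yields
$$t(\eta)\ge m-q-\delta\ge3 .$$
If $z$ is thin, then $pq\le4$. Either $q=0$, or $3+\delta\le p\le4$ and $\delta=1$. In both cases $q+\delta\le2$, so $t(\eta)\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain} in case (A)]
By (i), $x_0$ is ready for $\cB_1$, with $d=x_0$. Let $j\le n$ be the largest index such that $x_j$ is ready for $\cB_{j+1}$, by means of $d$ and $b_0$, say. Then $x_j$ crosses $b_0$, so we are done if $j=n$.

If $j<n$, then by (ii) $b_0$ crosses a curve of $\cB_{j+2}$, and this curve is linked. Let $a\in\cB_{j+2}$ be given by Proposition \ref{prop:two}. It crosses $x_{j+1}$ by Proposition \ref{prop:one}, so we are done if $j+1=n$. If $j+1<n$, then $a$ crosses a curve of $\cB_{j+3}$ by (ii). Hence $x_{j+2}$ is ready for $\cB_{j+3}$, contrary to the choice of $j$.
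\end{proof}

\subsection{Case (B)}

\begin{proposition}\label{prop:B}
Assume (B). If $x$ leads $d\in\cF$ along $\cB$ and some curve of $\cA$ is linked, then $x'$ leads a curve of $\cB$ along $\cA$.
\end{proposition}

\begin{proof}
Suppose not, and let $a\in\cA$ be linked. By Corollary \ref{cor:lead}, every triple has $t(\theta)\le2$, and every opposite triple has $t(\theta)\le1$. By \eqref{eq:basic}, all loads are at least $m-4$, and the loads of opposite triples are at least $m-3$. Let $b\in\cB$ cross $d$ and $a$. Lemma \ref{lem:budget} and (B) give the following.
\begin{itemize}
\item[($*$)] If all triples on $b$ have load at least $m-3$, then they all have load exactly $m-3$, and all other triples have load $0$.
\end{itemize}

We claim that every triple on $b$ has $r(\theta)\ge1$. In the situation of ($*$), this is \eqref{eq:basic}. Otherwise some triple $(D,B,A)$ on $b$ has $r(\theta)\ge2$. Then a lift $X$ of $x'$ satisfies $X\gg_BA_1$ and $X\gg_BA_2$ for two consecutive translates of $A$. Every lift of $a$ crossing $B$ has a translate $A'$ between $A_1$ and $A_2$, and $X\gg_BA'$. This proves the claim.

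By ($*$), some triple has load at most $m-3$. If all triples had the same sign, Proposition \ref{prop:twist}(2) would give $t(\theta)\ge3$ for it. So both signs occur. Apply ($*$) to a curve carrying opposite triples. The remaining triples have load $0$, which forces $m=4$.

By Proposition \ref{prop:twist}(1), $r_B(D,A)\le-3$ for opposite triples and $r_B(D,A)\le-2$ for the others. Their loads are $1$ and $0$, respectively. So \eqref{eq:ties} gives the following, for every linked $a$.
\begin{itemize}
\item[($**$)] Every triple has two ties. We have $r_B(A,D)=1$ if the triple is opposite, and $r_B(A,D)=0$ otherwise.
\end{itemize}

Fix a curve $b$ carrying opposite triples for some linked curve. Every curve of $\cA$ crossing $b$ is linked. If all of them had the sign $-\epsilon_b$, then $x'$ would lead $b$ along $\cA$, by the claim and Lemma \ref{lem:corner}(1). So $b$ crosses a positive curve $a_+$ and a negative curve $a_-$ of $\cA$.

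Let $B$ be any lift of $\cB$ crossed by lifts $D,A_+,A_-$. By ($**$), the two windows of $A_\pm$ are integer shifts of those of $D$, and the two shifts add up to $r_B(A_\pm,D)+1$. If $B$ is positive, the totals for $A_-$ and $A_+$ are $2$ and $1$, measured clockwise. If $B$ is negative, they are $1$ and $2$, measured counterclockwise. In either case, if $A_+$ and $A_-$ share a wall on one side, then on the other side the window of $A_-$ is clockwise from that of $A_+$.

Take for $B$ a lift of $b$, and translate $D,A_+,A_-$ along $B$ so that they cross a common wall $B'$. Apply the last observation at $B$ and at $B'$. It shows that both ends of $A_-$ are clockwise from the corresponding ends of $A_+$. So $A_-$ crosses $A_+$, which is impossible because $\cA$ is a multicurve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain} in case (B)]
The curve $x_0$ leads itself along $\cB_1$. If $j<n$ and $x_j$ leads $d\in\cF$ along $\cB_{j+1}$, then some curve of $\cB_{j+1}$ crosses both $d$ and $x_j$. By (ii), some curve of $\cB_{j+2}$ is linked. By Proposition \ref{prop:B} and induction, $x_n$ leads a curve along $\cB_{n+1}$. In particular, it crosses a curve of $\cB_{n+1}$.
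\end{proof}

\section{Sharpness of the Exponent}\label{sec:sharp}

The first example below is well known; compare \cite{HT,Ru}. The others are the classical relations among the cusps of the principal congruence subgroups of levels $2$, $3$ and $4$.

\begin{proposition}\label{prop:lower}
We have $\mu(N)\ge N+1$ for all $N\ge1$, and $\mu(N)\ge N+2$ for $N\le3$.
\end{proposition}

\begin{proof}
Let $i(a,b)=1$ and $c=T_b^Na$. These three curves cross each other, so $A(\Gamma)$ is free. Their intersection numbers are at most $N$, and $T_c^N=T_b^NT_a^NT_b^{-N}$.

For the second claim, let $\Sigma$ be the once-punctured torus, so that $\Mod(\Sigma)=\mathrm{SL}_2(\Z)$. The curves of slopes $u/v$ and $u'/v'$ intersect $|uv'-u'v|$ times. Up to the choice of handedness, the twist along $u/v$ is
$$P_{u/v}=\begin{pmatrix}1-uv&u^2\\-v^2&1+uv\end{pmatrix}.$$
Direct multiplication gives
$$(P_0^2P_1^2P_\infty^2)^2=I,\qquad P_0^3P_1^3P_2^3P_\infty^3=I,\qquad P_0^4P_1^4P_{3/2}^4P_2^4P_3^4P_\infty^4=I .$$
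In each relation the curves cross each other, and their intersection numbers are at most $1$, $2$ and $3$, respectively.
\end{proof}

The curves in the last proof were suggested by the roots of Dehn twists found by Margalit--Schleimer \cite{MS}.

\begin{proof}[Proof of Theorem \ref{thm:not}]
Let $b$ be the core of the annulus $(\mathbb R/\Z)\times[0,1]$. For $j=0,1,2$, attach a band joining $(j/3,0)$ to $(2j/3,1)$, keeping the surface oriented. The result has Euler characteristic $-3$ and connected boundary. So it has genus two, and we embed it in $\Sigma$.

For $k\in\Z$, let $c_k$ consist of the core of band $k \bmod 3$ and the image of the straight segment from $(k/3,0)$ to $(2k/3,1)$ in $\mathbb R\times[0,1]$. Then $i(b,c_k)=1$ and $c_{k+3}=T_b^{\epsilon}c_k$ for a fixed sign $\epsilon$. If $s=|k-l|$ is not divisible by $3$, then $c_k$ and $c_l$ meet once for each integer between $s/3$ and $2s/3$, always with the same sign. If $3$ divides $s$, we use \eqref{eq:fm1}. In both cases
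$$i(c_k,c_l)=\Big\lfloor\frac{|k-l|+1}{3}\Big\rfloor .$$
It follows that the $c_k$ are distinct, and that only consecutive ones are disjoint. It also follows that $\cF=\{b,c_0,\dots,c_{3N-1}\}$ has all intersection numbers at most $N$.

Since $i(c_k,c_l)$ differs from $|k-l|/3$ by at most $1/3$, we have
$$i(c_k,c_l)\le i(c_k,c_j)+i(c_j,c_l)+1\le3\,i(c_k,c_j)\,i(c_j,c_l)$$
whenever $c_j$ crosses $c_k$ and $c_l$. So the set $\{c_k\mid k\in\Z\}$ satisfies (B) with $m=6$. By Theorem \ref{thm:main}, the elements $y_k=T_{c_k}^N$ generate the group
$$K=\langle\, y_k\ (k\in\Z)\mid[y_k,y_{k+1}]\,\rangle .$$

Put $\tau=T_b^{\epsilon N}$, so that $\tau y_k\tau^{-1}=y_{k+3N}$. Every nonzero power of $\tau$ acts nontrivially on the abelianization of $K$, and hence lies outside $K$. Therefore $H=\langle T_c^N\mid c\in\cF\rangle$ is $K\rtimes\langle\tau\rangle$, that is,
$$H=\big\langle\,\tau,y_0,\dots,y_{3N-1}\ \big|\ [y_0,y_1],\dots,[y_{3N-2},y_{3N-1}],\ [y_{3N-1},\tau y_0\tau^{-1}]\,\big\rangle .$$

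Let $\chi:H\to\Z$ be the surjection with kernel $K$ and $\chi(\tau)=1$. Two elements of the integral Heisenberg group commute exactly when their images in $\Z^2$ are linearly dependent. Each relator of $H$ is a commutator of two words on which $\chi$ vanishes. So for every homomorphism $\psi:H\to\Z$, the map $(\chi,\psi):H\to\Z^2$ lifts to the Heisenberg group. In particular, it sends commuting elements to linearly dependent vectors.

Suppose that $H\cong A(\Lambda)$ for a graph $\Lambda$, and choose a vertex $v$ with $\chi(v)\ne0$. If $v$ had a neighbor $v'$, we could take $\psi(v)=0$ and $\psi(v')=1$, contradicting the previous paragraph. So $v$ is isolated. Since $H$ is not cyclic, it is a nontrivial free product.

In the Bass--Serre tree of this free product, a nontrivial element fixes at most one vertex. Each group $\langle y_k,y_{k+1}\rangle\cong\Z^2$ fixes a vertex, by Kurosh's theorem. Hence all the $y_k$ fix the same vertex, and it is the only vertex fixed by $K$. As $K$ is normal, $H$ fixes this vertex. This is impossible for a nontrivial free product.
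\end{proof}

\end{document}
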